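\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathrm D}
\newcommand{\Dc}{\mathbf D^b_{\R\text{-}c}}
\newcommand{\Rs}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\tl}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title{Local Lefschetz zeta functions and the Shub--Sullivan theorem for singular spaces}
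\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the local contributions in the Lefschetz formula for constructible sheaves behave when a $C^1$ map is iterated. The fixed point set may be higher-dimensional, singular and degenerate. We prove that, away from resonances, iterating the map has the same effect as applying an Adams operation to the sheaf. It follows that the local Lefschetz zeta function is rational if there are finitely many resonances, in particular at isolated fixed points and for endomorphisms of compact complex varieties. This extends the theorem of Shub and Sullivan from manifolds to all subanalytic sets: a $C^1$ self-map of a compact subanalytic set with unbounded Lefschetz numbers has infinitely many periodic points. We also construct a real analytic map with a fixed sphere whose local zeta function has a natural boundary.
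\end{abstract}

\section{Introduction}

The Lefschetz fixed point formula is the basic topological tool for finding periodic points. Let $\phi$ be a continuous self-map of a compact polyhedron $V$. For each $n\ge1$ the Lefschetz number
\begin{equation}
L(\phi^n):=\sum_j(-1)^j\tr\{(\phi^n)^*\colon H^j(V;\C)\longrightarrow H^j(V;\C)\}
\end{equation}
is the sum of the indices $\ind(\phi^n,M)$ of the isolated pieces $M$ of the fixed point set of $\phi^n$. If the numbers $L(\phi^n)$ are unbounded, then either new periodic points keep appearing or the indices grow with $n$. The second alternative does occur: the map $z\mapsto2z^2/|z|$ of $\C$ is Lipschitz and semialgebraic, and its $n$-th iterate has index $2^n$ at the origin. On manifolds it is excluded by differentiability.

\begin{thm}[Shub--Sullivan \cite{SS}]\label{thm:SS}
Let $\phi$ be a $C^1$ self-map of a compact manifold. If $x$ is an isolated fixed point of every iterate, then $\ind(\phi^n,x)$ is bounded. Hence $\phi$ has infinitely many periodic points if $L(\phi^n)$ is unbounded.
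\end{thm}

Chow, Mallet-Paret and Yorke \cite{CMY} described these indices as periodic sequences, and Babenko--Bogatyi \cite{BB} obtained a linear lower bound for the number of periodic orbits. See Crabb \cite{Crabb} for an equivariant version and Iwasaki--Uehara \cite{IU} for certain fixed curves on complex surfaces. In these results the space is smooth. The proof of Theorem \ref{thm:SS} compares $\id-\phi^n$ with $(1+A+\dots+A^{n-1})(\id-\phi)$, where $A=d\phi_x$, by a straight-line homotopy. On a singular space this homotopy is not available.

In this paper we remove the smoothness of the space. We work in the general setting of Kashiwara \cite{Ka}, which also covers intersection cohomology. Let $X$ be a real analytic manifold, $F\in\Dc(X)$ a constructible complex and $S=\supp(F)$. Let $\phi\colon U\to X$ be a $C^1$ map on an open subset $U\subset X$, and let $\Phi\colon\phi^{-1}F\to F|_U$ be a morphism. It induces morphisms $\Phi^n\colon(\phi^n)^{-1}F\to F$ on the domains of the iterates. Let $M\subset S$ be a compact set of fixed points of $\phi$. We say that $M$ is \emph{isolated for} $\phi^n$ if some neighborhood of $M$ contains no fixed point of $\phi^n$ in $S\setminus M$. Then the local contribution $c(F,\Phi^n)_M\in\C$ is defined (see Definition \ref{dfn:c}).

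For a single map, such numbers were computed by Goresky--MacPherson \cite{GM} in the weakly hyperbolic case. Matsui--Takeuchi \cite{MT} and Ike--Matsui--Takeuchi \cite{IMT} treated analytic maps for which $M$ is smooth and $1$ is not an eigenvalue in the normal direction. For Theorem \ref{thm:SS} the degenerate fixed points are the essential ones, so we make none of these assumptions.

For $x\in M$ let $E_x$ be the smallest $d\phi_x$-invariant subspace of $T_xX$ which contains all limits $\lim c_k(a_k-b_k)$, where $c_k>0$ and $a_k,b_k\in S$ tend to $x$. We define the set of \emph{resonances} by
\begin{equation}\label{eq:res}
\Rs(\phi,M):=\left\{d\ge2\ \middle|\
\begin{array}{l}
\text{for some $x\in M$, $d\phi_x|_{E_x}$ has an eigenvalue $\lambda$ with}\\
\text{$|\lambda|\ge1$ and $\lambda/|\lambda|$ a primitive $d$-th root of unity}
\end{array}\right\}.
\end{equation}
Let $\gamma$ be the cyclic permutation of the factors of $F^{\otimes n}$, and set
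\begin{equation}
\Phi^{[n]}:=\gamma\circ\Phi^{\otimes n}\colon\phi^{-1}F^{\otimes n}\longrightarrow F^{\otimes n}|_U.
\end{equation}
This is the description of the $n$-th Adams operation given by Atiyah \cite{At}. Note that $\Phi^{[n]}$ lies over $\phi$ itself, while $\Phi^n$ lies over $\phi^n$. Our main result is the following.

\begin{thm}\label{thm:A}
Assume that $M$ is isolated for $\phi^n$ and that no element of $\Rs(\phi,M)$ divides $n$. Then
\begin{equation}
c(F,\Phi^n)_M=c(F^{\otimes n},\Phi^{[n]})_M.
\end{equation}
\end{thm}

We deduce that all iterates are governed by finitely many linear maps.

\begin{thm}\label{thm:B}
Assume that $M$ is isolated for all iterates of $\phi$ and that $\Rs(\phi,M)$ is finite. Then the local Lefschetz zeta function
\begin{equation}
\zeta_M(t):=\exp\Bigl(\sum_{n\ge1}c(F,\Phi^n)_M\frac{t^n}{n}\Bigr)
\end{equation}
is rational.
\end{thm}

The set $\Rs(\phi,M)$ is finite if $M$ is a point. It is also finite for all holomorphic self-maps of compact complex subvarieties (Theorem \ref{thm:complex}). Taking $F=\C_V$, we obtain the Shub--Sullivan theorem and its refinements on singular spaces.

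\begin{thm}\label{thm:C}
Let $V\subset X$ be a compact subanalytic set, and let $\phi\colon V\to V$ be the restriction of a $C^1$ map defined near $V$.
\begin{enumerate}
\item[(i)] If $x\in V$ is an isolated fixed point of every iterate, then the sequence $\ind(\phi^n,x)$ is periodic.
\item[(ii)] If $L(\phi^n)$ is unbounded, there is $c>0$ such that for all large $n$ the map $\phi$ has at least $cn$ periodic orbits in $V$ of period at most $n$.
\item[(iii)] If $X$, $V$ and $\phi\colon V\to V$ are complex analytic and $L(\phi^n)$ is unbounded, then $\phi$ has periodic points of infinitely many least periods.
\end{enumerate}
\end{thm}

The example $2z^2/|z|$ shows that $C^1$ cannot be weakened to Lipschitz. A feature of \cite{IMT} is that the eigenvalues may vary along $M$. Under iteration this has a drastic effect, and the finiteness of $\Rs(\phi,M)$ cannot be omitted from Theorem \ref{thm:B}, even for analytic maps and the constant sheaf.

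\begin{thm}\label{thm:D}
There are a real analytic $4$-manifold $X$, a $2$-sphere $M\subset X$ and a real analytic map $\phi$, defined near $M$ and fixing it pointwise, such that $M$ is isolated for all iterates and
\begin{equation}\label{eq:D}
\ind(\phi^n,M)=2+2\sum_{d\mid n}d\,\varphi(d),
\end{equation}
where $\varphi$ is Euler's function. The unit circle is a natural boundary of $\zeta_M$.
\end{thm}

To prove Theorem \ref{thm:A}, we replace $\phi^n$ by Fuller's map on $X^n$ (see \cite{Fuller}, and \cite{Dold}, \cite{Crabb} for indices of iterates), with coefficients in $F^{\boxtimes n}$. This map may be very degenerate, but it preserves the diagonal. Our hypothesis says that it has no relevant eigenvalue in $[1,\infty)$ in the directions normal to the diagonal. We then localize to the diagonal (Theorem \ref{thm:loc}). For analytic maps and pointwise fixed submanifolds, such a localization is \cite[Theorem 3.2]{MT}. For \'etale sheaves and invariant subschemes it is due to Varshavsky \cite{Va}. We take from these works the idea of contracting the normal cone. To carry it out for $C^1$ maps, we triangulate the normal deformation. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:loc}. The count of periodic orbits and the examples are in Section \ref{sec:ex}.

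\section{Preliminary notions and results}\label{sec:pre}

We use the notation of \cite{KS} for sheaves of $\C$-vector spaces. In particular $\omega_X$ is the dualizing complex and $\D$ is Verdier duality. Until Section \ref{sec:loc}, the map $\phi\colon U\to X$ is only assumed to be continuous.

Let $\Delta\subset X\times X$ be the diagonal. For $F,G\in\Dc(X)$ there are functorial isomorphisms
\begin{equation}\label{eq:hom}
H^j_\Delta(X\times X;G\boxtimes\D F)\simeq\Hom(F,G[j]).
\end{equation}
Let $e_F$ be the class corresponding to $\id_F$, and set $h=(\phi,\id)\colon U\to X\times X$. The morphism $\Phi$ and the evaluation define a pairing
\begin{equation}\label{eq:pair}
h^{-1}(F\boxtimes\D F)=\phi^{-1}F\otimes\D F\longrightarrow\omega_U,
\end{equation}
whose source is supported in $S$. It sends $h^{-1}e_F$ to Kashiwara's characteristic class
\begin{equation}
C(F,\Phi)\in H^0_{\Fix(\phi)\cap S}(U;\omega_U).
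\end{equation}

\begin{dfn}[\cite{Ka}]\label{dfn:c}
If $O\subset U$ is open and $O\cap\Fix(\phi)\cap S$ is compact, we set $c_O(F,\Phi):=\int_OC(F,\Phi)$. If a compact set $M$ of fixed points is isolated for $\phi$, we set $c(F,\Phi)_M:=c_O(F,\Phi)$ for a small neighborhood $O$ of $M$.
\end{dfn}

We write $\str$ for the alternating trace of an endomorphism of a graded vector space.

\begin{thm}[{\cite{Ka}, \cite[Section 9.6]{KS}}]\label{thm:global}
If $S$ is compact and contained in $U$, then $c_U(F,\Phi)$ is the alternating trace of the composite
\[
H^*(X;F)\longrightarrow H^*(U;\phi^{-1}F)\overset{\Phi}{\longrightarrow}H^*(U;F)=H^*(X;F).
\]
\end{thm}

Only the continuity of $\phi$ enters here. Indeed, by the K\"unneth formula and duality, $e_F$ maps to the identity in $H^0(X\times X;F\boxtimes\D F)\simeq\bigoplus_j\operatorname{End}H^j(X;F)$, and one applies \eqref{eq:pair} to this element.

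Two further properties follow directly from the definition.
\begin{enumerate}
\item[(a)] Let $i\colon Z\to X$ be a closed analytic submanifold with $\phi(Z\cap U)\subset Z$, and let $F=i_*G$. Then $c_O(F,\Phi)=c_{O\cap Z}(G,\Phi|_Z)$. Indeed $\D F=i_*\D G$, and \eqref{eq:pair} factors through $i_*\omega_Z$.
\item[(b)] If $F=\bigoplus_iF_i$ and $\Phi=(\Phi_{ij})$, then $c_O(F,\Phi)=\sum_ic_O(F_i,\Phi_{ii})$.
\end{enumerate}
By Grauert's theorem $X$ is a closed analytic submanifold of some $\R^m$. Extend $F$ by zero, and compose $\phi$ with a tubular retraction onto $X$. By (a) the local contributions do not change, and for $C^1$ maps neither do the spaces $E_x$. \emph{So in proofs we may assume that $X=\R^m$.}

If $V$ is a closed subanalytic set with $\phi(V\cap U)\subset V$, there is a natural morphism $\Phi\colon\phi^{-1}\C_V\to\C_V$. In this case we write $\ind(\phi,M)$ for $c(\C_V,\Phi)_M$. It is the usual fixed point index of $\phi|_V$; Proposition \ref{prp:hopf} below becomes Hopf's formula for it.

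\medskip
All triangulations are subanalytic, and their open simplices are called \emph{cells}. A triangulation is \emph{adapted} to $F$ if the cohomology sheaves of $F$ are constant on the cells. We need the triangulation theorem for functions.

\begin{prp}[{\cite{Shiota}, \cite[Theorem 4.5]{Coste}}]\label{prp:tri}
Let $P\subset\R^m$ be a compact subanalytic set, $t\colon P\to\R$ a continuous subanalytic function, and $P_1,\dots,P_k\subset P$ subanalytic sets. Then $P$ has a finite triangulation such that $t$ is affine on each simplex and each $P_i$ is a union of cells.
\end{prp}

Fix a triangulation of $X$ adapted to $F$. For continuous maps $a,b\colon T\to X$, we write $a\preceq b$ if $a(y)$ lies in the closure of the cell containing $b(y)$ for all $y\in T$. In this case there is a morphism
\begin{equation}\label{eq:gen}
a^{-1}F\longrightarrow b^{-1}F,
\end{equation}
which is compatible with restriction to subsets of $T$ and is the identity if $a=b$. Indeed, by \cite[Section 8.1]{KS} we can represent $F$ by a bounded complex of sheaves which are constant on the cells. A germ of such a sheaf at $a(y)$ extends uniquely to the open star of the cell of $a(y)$. This star contains $b(y)$, and we take the germ there. For $y'$ near $y$ the same section over the star represents both germs, so this defines a morphism of sheaves.

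Finally we recall an identity from linear algebra. Let $H_1,\dots,H_n$ be finite-dimensional graded vector spaces, and let $a_j\colon H_{j+1}\to H_j$ have degree $0$, where $H_{n+1}=H_1$. If $\gamma\colon H_1\otimes\dots\otimes H_n\to H_2\otimes\dots\otimes H_n\otimes H_1$ is the permutation with the Koszul sign, then
\begin{equation}\label{eq:cyc}
\str\bigl((a_1\otimes\dots\otimes a_n)\circ\gamma\bigr)=\str(a_1a_2\cdots a_n).
\end{equation}

\section{Some properties of local contributions}\label{sec:prop}

The properties in this section are familiar (cf.\ \cite[Section 9.6]{KS} and \cite{GM}). We prove them because our maps need not be subanalytic.

A \emph{homotopy of pairs} consists of a continuous map $\eta\colon O\times[0,1]\to X$ and a morphism $\eta^{-1}F\to\pr^{-1}F$, where $\pr$ is the projection to $O$. It restricts to pairs $(\phi_s,\Phi_s)$ for $s\in[0,1]$. Iterates, tensor products and external products of homotopies of pairs are again homotopies of pairs. By \eqref{eq:gen}, every homotopy $\phi_s$ with $\phi_0=\phi$ and $\phi_s\preceq\phi$ underlies a homotopy of pairs starting at $(\phi,\Phi)$.

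\begin{lem}\label{lem:htpy}
If the set $\{(x,s)\in(O\cap S)\times[0,1]\mid\phi_s(x)=x\}$ is compact, then $c_O(F,\Phi_s)$ is independent of $s$.
\end{lem}

\begin{proof}
Let $\Sigma\subset O$ be the projection of this set. Pulling back $e_F$ by $(\eta,\pr)$ and pairing, we get a class in
\[
H^0_{\Sigma\times[0,1]}(O\times[0,1];\pr^{-1}\omega_O)\simeq H^0_\Sigma(O;\omega_O).
\]
This isomorphism is the restriction to any slice $O\times\{s\}$, on which the class is $C(F,\Phi_s)$.
\end{proof}

The hypothesis holds if $\overline O$ is compact and $\phi_s$ extends to a homotopy on $\overline O$ with no fixed point in $\partial O\cap S$.

\begin{lem}\label{lem:add}
Let $Z\subset X$ be a closed subanalytic set with $\phi(Z\cap O)\subset Z$. Set $F'=F_{X\setminus Z}$ and $F''=F_Z$. Then $\Phi$ induces morphisms $\Phi'$ and $\Phi''$ for $F'$ and $F''$ on $O$, and
\begin{equation}
c_O(F,\Phi)=c_O(F',\Phi')+c_O(F'',\Phi'').
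\end{equation}
\end{lem}

\begin{proof}
Represent $F$ and $\omega_X$ by bounded complexes of injective sheaves. Then $\Phi$ is represented by a chain map, and $\D$ is an exact functor on complexes. The complex $\phi^{-1}F'$ has zero stalks on $Z\cap O$, so $\Phi$ maps it into $F'$. This defines $\Phi'$ and $\Phi''$. Set
\[
W:=\ker(F\boxtimes\D F\to F''\boxtimes\D F')=F'\boxtimes\D F+F\boxtimes\D F''.
\]
Since $\Hom(F',F''[j])=0$ for all $j$, by \eqref{eq:hom} the class $e_F$ lifts to a class $e\in H^0_\Delta(X\times X;W)$. There are natural maps
\[
W\longrightarrow F'\boxtimes\D F',\qquad W\longrightarrow F''\boxtimes\D F''.
\]
They send $e$ to $e_{F'}$ and $e_{F''}$. Indeed, by functoriality this is true after applying $\Hom(F',F')\to\Hom(F',F)$ and $\Hom(F'',F'')\to\Hom(F,F'')$, and these two maps are injective by the same vanishing. On each of the two summands of $h^{-1}W$, the pairing \eqref{eq:pair} is the sum of the pairings for $\Phi'$ and $\Phi''$. Since $h^{-1}W$ is acyclic outside $S$, the characteristic classes add in $H^0_{\Fix(\phi)\cap S}(O;\omega_O)$.
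\end{proof}

Now let $K$ be a triangulation of $X$ adapted to $F$. If $X$ is a product, we also allow $K$ to be a product of triangulations, whose cells are the products of cells. Let $L$ be a finite subcomplex. Let $g\colon L\to X$ be a \emph{cellular} map, that is, a continuous map sending each skeleton of $L$ into the skeleton of $K$ of the same dimension. Let $\Psi\colon g^{-1}F\to F|_L$ be a morphism.

If $\sigma\subset L$ and $\sigma'$ are cells of the same dimension, then $\Omega=\sigma\cap g^{-1}(\sigma')$ is open in $\sigma$. It equals $\overline\sigma\cap g^{-1}(\sigma')$, so $g\colon\Omega\to\sigma'$ is proper. Hence we have a map
\begin{equation}
a_{\sigma\sigma'}\colon H^*_c(\sigma';F)\to H^*_c(\Omega;g^{-1}F)\overset{\Psi}{\to}H^*_c(\Omega;F)\to H^*_c(\sigma;F).
\end{equation}

\begin{prp}\label{prp:hopf}
Let $O$ be the interior of $L$ in $X$. Assume that $\overline\sigma\subset O$ for every cell $\sigma\subset L\cap S$ with $g(\overline\sigma)\cap\overline\sigma\ne\emptyset$. Then
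\begin{equation}
c_O(F,\Psi)=\sum_{\sigma\subset L}\str(a_{\sigma\sigma}).
\end{equation}
\end{prp}

\begin{proof}
All fixed points of $g$ in $L\cap S$ lie in $O$, so $c_O$ is defined. Apply Lemma \ref{lem:add} to the skeleta, and then apply (b). We obtain $c_O(F,\Psi)=\sum_{\sigma\subset L}c_O(F_\sigma,\Psi_{\sigma\sigma})$. If $\overline\sigma\subset O$, the term of $\sigma$ is $\str(a_{\sigma\sigma})$ by Theorem \ref{thm:global}, because $H^*(X;F_\sigma)=H^*_c(\sigma;F)$. Otherwise $F_\sigma=0$ or $g(\overline\sigma)\cap\overline\sigma=\emptyset$, and both the term and $a_{\sigma\sigma}$ vanish.
\end{proof}

\section{Trace formula for iterates and cyclic powers}\label{sec:walk}

In this section we compute the local contributions of iterates and of cyclic powers from one simplicial approximation of $\phi$. Fuller's map is
\begin{equation}
\tl\phi\colon U^n\longrightarrow X^n,\qquad\tl\phi(x_1,\dots,x_n)=(\phi(x_n),\phi(x_1),\dots,\phi(x_{n-1})).
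\end{equation}
The cyclic permutation of the factors, followed by $\Phi^{\boxtimes n}$, gives a morphism
\begin{equation}
\tl\Phi\colon\tl\phi^{-1}F^{\boxtimes n}\longrightarrow F^{\boxtimes n}|_{U^n}.
\end{equation}
We identify $X$ with the diagonal of $X^n$. The restriction of $(\tl\phi,F^{\boxtimes n},\tl\Phi)$ to the diagonal is $(\phi,F^{\otimes n},\Phi^{[n]})$. If $M$ is isolated for $\phi^n$, then its diagonal copy is isolated for $\tl\phi$.

\begin{dfn}
A \emph{weighted graph} is a finite directed graph with the following data. Each vertex $\sigma$ has an integer $\dim\sigma$ and a finite-dimensional graded vector space $H_\sigma$. Each edge $\tau\colon\sigma\to\sigma'$ joins vertices of equal dimension, and has a sign $\epsilon_\tau$ and a map $u_\tau\colon H_{\sigma'}\to H_\sigma$ of degree $0$. For a closed walk $w=(\tau_1,\dots,\tau_d)$ we set $|w|=d$, $\epsilon_w=\prod_j\epsilon_{\tau_j}$ and $u_w=u_{\tau_1}\cdots u_{\tau_d}$. We write $\dim w$ for the dimension of its vertices.
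\end{dfn}

\begin{prp}\label{prp:walk}
Let $M\subset S$ be a compact set of fixed points of $\phi$ which is isolated for $\phi^N$.
\begin{enumerate}
\item[(i)] There is a weighted graph, whose spaces $H_\sigma$ are cohomologies of stalks of $F$, such that for all $d\mid N$ and $k\ge1$
\begin{equation}\label{eq:walk}
c\bigl(F^{\otimes k},(\Phi^d)^{[k]}\bigr)_M=\sum_{|w|=d}(-1)^{\dim w}\epsilon_w\str(u_w^k).
\end{equation}
Here $w$ runs over the closed walks of length $d$.
\item[(ii)] For Fuller's map on $X^N$ we have $c(F^{\boxtimes N},\tl\Phi)_M=c(F,\Phi^N)_M$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose compact subanalytic neighborhoods $Q\subset Q'\subset U$ of $M$ such that $\phi^j(Q)\subset\Int Q'$ for $0\le j\le N$ and $\Fix(\phi^N)\cap Q\cap S=M$. Let $K$ be a triangulation of $X$ adapted to $F$ in which $Q$ and $Q'$ are subcomplexes. Let $g\colon Q'\to X$ be a simplicial approximation of $\phi$, from a subdivision $K'$ of $K|_{Q'}$ to $K$. It is cellular for $K$. The simplexwise linear homotopy $\phi_s$ from $\phi$ to $g$ satisfies $\phi_s\preceq\phi$. So it gives a homotopy of pairs from $(\phi,\Phi)$ to a pair $(g,\Psi)$.

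If we subdivide $K$ more and more finely, then $\phi_s$ tends to $\phi$ uniformly. So we may assume the following for all $d\mid N$ and $s\in[0,1]$.
\begin{enumerate}
\item[(1)] We have $\phi_s^j(Q)\subset\Int Q'$ for $j\le N$, and $\phi_s^d$ has no fixed point in $\partial Q\cap S$.
\item[(2)] Let $\sigma_0,\sigma_1,\dots,\sigma_d=\sigma_0$ be cells in $Q'$ with $\sigma_0\subset Q\cap S$ and $g(\overline{\sigma_j})\cap\overline{\sigma_{j+1}}\ne\emptyset$ for all $j<d$. Then all $\overline{\sigma_j}$ lie in $\Int Q$.
\end{enumerate}
Condition (1) follows from compactness. If (2) failed for arbitrarily fine $K$, a subsequence of the cells would converge to a periodic orbit of $\phi$, of period dividing $N$, which starts in $Q\cap S$ and leaves $\Int Q$. But such an orbit is a single point of $M$.

By (1), Fuller's map of $\phi_s$ has no fixed point in $\partial(Q^N)\cap S^N$. By Lemma \ref{lem:htpy} we may therefore compute all the numbers in the statement from $(g,\Psi)$, on $\Int Q$ or on $(\Int Q)^N$. By (2), Proposition \ref{prp:hopf} applies to $g^d$ on $Q$ and to $\tl g$ on $Q^N$.

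The vertices of the graph are the cells $\sigma\subset Q\cap S$. We orient them, and we let $H_\sigma$ be the cohomology of the stalk of $F$ on $\sigma$. For cells $\sigma,\sigma'$ of equal dimension, $\sigma\cap g^{-1}(\sigma')$ is a disjoint union of cells $\tau$ of $K'$, each mapped homeomorphically onto $\sigma'$. These are the edges from $\sigma$ to $\sigma'$. Let $\epsilon_\tau$ be the degree of $g|_\tau$, and let $u_\tau$ be the map induced by $\Psi$ on the stalks along $\tau$. Under the identifications $H^*_c(\sigma;F)\simeq H_\sigma[-\dim\sigma]$ we have
\begin{equation}\label{eq:a}
a_{\sigma\sigma'}=\sum_{\tau\colon\sigma\to\sigma'}\epsilon_\tau u_\tau.
\end{equation}

The dimension of the cell containing a point cannot increase under $g$. So $\sigma\cap g^{-d}(\sigma)$ is a disjoint union of open sets, one for each itinerary $(\tau_1,\dots,\tau_d)$, and $g^d$ maps each of them homeomorphically onto $\sigma$. On an itinerary which leaves $S$, the morphism $\Psi^d$ vanishes. By (2), the other itineraries are the closed walks $w$ of length $d$ at $\sigma$. On the open set of $w$, the degree of $g^d$ is $\epsilon_w$, and $(\Psi^d)^{[k]}$ acts on stalks by $\gamma\circ u_w^{\otimes k}$. Now Proposition \ref{prp:hopf} and \eqref{eq:cyc} give (i).

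Next consider a cell $\sigma_1\times\dots\times\sigma_N$ of $(Q\cap S)^N$. It can meet its preimage under $\tl g$ only if all $\sigma_j$ have the same dimension. In that case, by the K\"unneth formula, its diagonal coefficient is $(a_{\sigma_1\sigma_2}\otimes\dots\otimes a_{\sigma_N\sigma_1})\circ\gamma$. Hence
\[
c(F^{\boxtimes N},\tl\Phi)_M=\sum_{\sigma_1,\dots,\sigma_N}\str(a_{\sigma_1\sigma_2}\cdots a_{\sigma_N\sigma_1})
\]
by \eqref{eq:cyc}. By \eqref{eq:a}, this is the right side of \eqref{eq:walk} for $d=N$ and $k=1$. This proves (ii).
\end{proof}

\section{Localization and local zeta functions}\label{sec:loc}

In this section we localize to an invariant subspace and then prove the main theorems. Let $Y=Z\oplus W$ be an orthogonal sum of Euclidean spaces, with points $(z,w)$. The linear contraction $(z,w)\mapsto(z,(1-s)w)$ does not respect a given triangulation of $Y$. In a thin tube, however, it can be approximated by a contraction which does.

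\begin{lem}\label{lem:radial}
Fix a triangulation of $Y$ and $R>0$. Set $D_\e=\{|z|\le R,\ |w|\le R\e\}$. For all small $\e>0$ there is a homotopy $H_s\colon D_\e\to Y$ such that $H_0$ is the inclusion, $H_s\preceq H_0$, $H_s(D_\e\cap Z)\subset Z$ and
\begin{equation}\label{eq:radial}
H_s(z,\e v)=\bigl(z+o(1),\ (1-s)\,\e\,(v+o(1))\bigr)\qquad(\e\to0),
\end{equation}
uniformly in $z$, $v$ and $s$. In particular $H_1(D_\e)\subset Z$.
\end{lem}

\begin{proof}
Consider the following compact part of the normal deformation and its projection:
\[
P=\{(z,v,t)\in Z\times W\times[0,1]\mid|z|\le R,\ |v|\le R\},\qquad p(z,v,t)=(z,tv).
\]
By Proposition \ref{prp:tri}, we triangulate $P$ so that $t$ is affine on each simplex, and so that $\{v=0\}$ and the preimages under $p$ of the cells of $Y$ are unions of cells. Let $t_0$ be the least positive value of $t$ at a vertex.

Let $x\in P$ satisfy $t(x)<t_0$. Then its barycentric coordinate at some vertex in $\{t=0\}$ is positive. Define $r(x)$ by discarding the coordinates at the vertices in $\{t>0\}$ and normalizing the others. Set $\rho_s(x)=(1-s)x+s\,r(x)$, using the affine structure of the simplex. Then $\rho_s(x)$ is continuous in $(x,s)$, it lies in the closure of the cell of $x$, and
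\[
t(\rho_s(x))=(1-s)\,t(x).
\]
Since $\rho_s$ is the identity on $\{t=0\}$, uniform continuity shows that $|\rho_s(x)-x|\to0$ uniformly as $t(x)\to0$. Now set $H_s(z,w)=p(\rho_s(z,w/\e,\e))$. We obtain \eqref{eq:radial}. The map $p$ sends each cell of $P$ into a cell of $Y$, so $H_s\preceq H_0$. The set $\{v=0\}$ is a subcomplex, so $H_s$ preserves $Z$.
\end{proof}

Let $G\in\Dc(Y)$. Let $\psi$ be a $C^1$ map from an open subset of $Y$ to $Y$ which preserves $Z$, and let $\Psi\colon\psi^{-1}G\to G$ be a morphism. For $z\in Z$ let $B(z)$ be the endomorphism of $W=Y/Z$ induced by $d\psi_z$. Let $C_z\subset W$ be the fiber at $z$ of the normal cone of $\supp(G)$ along $Z$. It consists of the limits of sequences $v_k$ with $(z_k,\e_kv_k)\in\supp(G)$, $z_k\to z$ and $\e_k\downarrow0$.

\begin{thm}\label{thm:loc}
Let $M\subset Z$ be a compact set of fixed points which is isolated for $\psi$. Assume that for $z\in M$ no nonzero $v\in C_z$ satisfies $B(z)v=\lambda v$ with a real $\lambda\ge1$. Then
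\begin{equation}
c(G,\Psi)_M=c(G|_Z,\Psi|_Z)_M.
\end{equation}
\end{thm}

\begin{proof}
Choose a small bounded open neighborhood $O$ of $M$ in $Z$, and set $T_\e=O\times\{|w|<\e\}$. For small $\e$, the map $\psi$ is defined near $\overline{T_\e}$, and its fixed points in $\overline{T_\e}\cap\supp(G)$ lie in $M$. Since $\psi$ is $C^1$ and preserves $Z$,
\begin{equation}\label{eq:C1}
\psi(z,\e v)=\bigl(\psi|_Z(z)+o(1),\ \e\,(B(z)v+o(1))\bigr)
\end{equation}
uniformly for $z\in\overline O$ and $|v|\le1$. So there is $R$ with $\psi(\overline{T_\e})\subset D_\e$ for all small $\e$. Apply Lemma \ref{lem:radial} to a triangulation adapted to $G$, and set $\psi_s=H_s\circ\psi$ on $\overline{T_\e}$. Since $\psi_s\preceq\psi$, we get a homotopy of pairs $(\psi_s,\Psi_s)$.

We claim that for small $\e$ no $\psi_s$ has a fixed point in $\partial T_\e\cap\supp(G)$. Otherwise there are such fixed points $(z_k,\e_kv_k)$, with parameters $s_k$ and $\e_k\to0$. We may assume that $(z_k,v_k,s_k)\to(z,v,s)$. Then $z\in\overline O\cap\supp(G)$ and $v\in C_z$. By \eqref{eq:radial} and \eqref{eq:C1},
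\[
\psi(z)=z,\qquad v=(1-s)B(z)v.
\]
Hence $z\in M\subset O$. So $z_k\in O$ for large $k$, which forces $|v_k|=1$. Thus $v\ne0$, $s<1$, and $v$ is an eigenvector with eigenvalue $(1-s)^{-1}\ge1$. This contradiction proves the claim.

By Lemma \ref{lem:htpy} we have $c(G,\Psi)_M=c_{T_\e}(G,\Psi_1)$. The map $\psi_1$ sends $T_\e$ into $Z$, so $\psi_1^{-1}G_{Y\setminus Z}=0$. By Lemma \ref{lem:add} and (a),
\[
c_{T_\e}(G,\Psi_1)=c_O(G|_Z,\Psi_1|_Z).
\]
Finally the homotopy preserves $Z$, and $\partial O\subset\partial T_\e$. Applying Lemma \ref{lem:htpy} on $Z$, we see that the last number is $c(G|_Z,\Psi|_Z)_M$.
\end{proof}

We now return to the situation of the Introduction, in which $\phi$ is $C^1$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prp:walk}(ii), it suffices to check that Theorem \ref{thm:loc} applies to $\psi=\tl\phi$ and $G=F^{\boxtimes n}$. Here $Y=X^n=(\R^m)^n$, the subspace $Z$ is the diagonal, and $W=\{\sum_jv_j=0\}$.

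Let $x\in M$ and $A=d\phi_x$. Then $B(x)(v_1,\dots,v_n)=(Av_n,Av_1,\dots,Av_{n-1})$. Let $v\in C_x$. Since $\supp(G)=S^n$, each difference $v_i-v_j$ is a limit of rescaled differences of points of $S$, so it lies in $E_x$. As $\sum_jv_j=0$, we get $v\in W\cap E_x^n$. The eigenvalues of $B(x)$ on $W\cap E_x^n$ are the products $\lambda\xi$, where $\lambda$ is an eigenvalue of $A|_{E_x}$ and $\xi\ne1$ is an $n$-th root of unity. If $\lambda\xi\in[1,\infty)$, then the order of $\xi$ belongs to $\Rs(\phi,M)$ and divides $n$. This is excluded by the hypothesis.
\end{proof}

For arbitrary $n$, let $r(n)$ be the least common multiple of the elements of $\Rs(\phi,M)$ which divide $n$. We set $r(n)=1$ if there are none.

\begin{cor}\label{cor:r}
Assume that $M$ is isolated for $\phi^n$, and let $d$ satisfy $r(n)\mid d$ and $d\mid n$. Then
\begin{equation}
c(F,\Phi^n)_M=c\bigl(F^{\otimes n/d},(\Phi^d)^{[n/d]}\bigr)_M.
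\end{equation}
In particular, on an invariant closed subanalytic set we have
\begin{equation}\label{eq:ind}
\ind(\phi^n,M)=\ind(\phi^{r(n)},M).
\end{equation}
\end{cor}

\begin{proof}
The space $E_x$ for $\phi^d$ is contained in that for $\phi$. So the eigenvalues which define $\Rs(\phi^d,M)$ have the form $\lambda^d$, with $\lambda$ an eigenvalue of $d\phi_x|_{E_x}$ and $|\lambda|\ge1$. If $(\lambda^d/|\lambda|^d)^{n/d}=1$, then the order of $\lambda/|\lambda|$ divides $n$. It therefore divides $r(n)$, and $\lambda^d>0$. Thus no element of $\Rs(\phi^d,M)$ divides $n/d$, and Theorem \ref{thm:A} applies to $\phi^d$. For $F=\C_V$, the pair $(F^{\otimes k},(\Phi^d)^{[k]})$ is $(F,\Phi^d)$ itself.
\end{proof}

The next statement is a precise form of Theorem \ref{thm:B}.

\begin{thm}\label{thm:zeta}
Assume that $M$ is isolated for all iterates and that all elements of $\Rs(\phi,M)$ divide an integer $N$. Then there are finitely many divisors $\ell_i$ of $N$, signs $s_i$, points $x_i\in S$ and graded endomorphisms $v_i$ of $H^*(F)_{x_i}$ such that
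\begin{equation}\label{eq:cn}
c(F,\Phi^n)_M=\sum_{i\,:\,\ell_i\mid n}s_i\,\ell_i\str\bigl(v_i^{\,n/\ell_i}\bigr)
\end{equation}
for all $n\ge1$. Consequently
\begin{equation}
\zeta_M(t)=\prod_i\prod_j\det\bigl(1-t^{\ell_i}v_i\bigm|H^j(F)_{x_i}\bigr)^{(-1)^{j+1}s_i}.
\end{equation}
\end{thm}

\begin{proof}
Take the weighted graph of Proposition \ref{prp:walk} for this $N$. A closed walk is \emph{primitive} if it is not a repetition of a shorter one. Choose representatives $w_i$, up to rotation, of the primitive closed walks whose length $\ell_i$ divides $N$. They are finite in number.

Given $n$, set $d=\gcd(n,N)$. It is a multiple of $r(n)$. Each closed walk of length $d$ is the $(d/\ell_i)$-fold repetition of one of the $\ell_i$ rotations of a unique $w_i$ with $\ell_i\mid n$. So Corollary \ref{cor:r} and \eqref{eq:walk} give
\[
c(F,\Phi^n)_M=\sum_{i\,:\,\ell_i\mid n}\ell_i\,(-1)^{\dim w_i}\,\epsilon_{w_i}^{\,d/\ell_i}\str\bigl(u_{w_i}^{\,n/\ell_i}\bigr).
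\]
Here $d/\ell_i=\gcd(n/\ell_i,N/\ell_i)$. If $N/\ell_i$ is even, then $d/\ell_i$ has the parity of $n/\ell_i$, and we set $s_i=(-1)^{\dim w_i}$ and $v_i=\epsilon_{w_i}u_{w_i}$. If $N/\ell_i$ is odd, then so is $d/\ell_i$, and we set $s_i=(-1)^{\dim w_i}\epsilon_{w_i}$ and $v_i=u_{w_i}$. This proves \eqref{eq:cn}. The product formula follows from $\sum_{k\ge1}\tr(v^k)t^k/k=-\log\det(1-tv)$.
\end{proof}

For holomorphic maps no hypothesis on the eigenvalues is needed.

\begin{thm}\label{thm:complex}
Let $V$ be a compact analytic subset of a complex manifold $X$, and let $\phi\colon V\to V$ be holomorphic.
\begin{enumerate}
\item[(i)] Let $F$ be an $\R$-constructible complex on $V$ and $\Phi\colon\phi^{-1}F\to F$ a morphism. Then $\zeta_M(t)$ is rational for every compact set $M\subset S$ of fixed points which is isolated for all iterates.
\item[(ii)] If the periodic points of $\phi$ have only finitely many least periods, then $L(\phi^n)$ is bounded.
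\end{enumerate}
\end{thm}

\begin{proof}
Embed $X$ in $\R^m$, patch local holomorphic extensions of $\phi$ by a partition of unity, and retract to $X$. This gives a smooth extension of $\phi$ near $V$. Its differential on each Zariski tangent space $T_xV$ is the holomorphic differential of $\phi$. Limits of secants of $V$ lie in $T_xV$, so $E_x\subset T_xV$ at each fixed point $x$.

The fixed point set $\Sigma\subset V$ is a compact analytic set. The map $\phi$ induces an endomorphism of the coherent sheaf $\Omega_V^1\otimes\mathcal O_\Sigma$, whose fibers are the duals of the spaces $T_xV$. By the finiteness theorem of Cartan--Serre, the endomorphisms of this sheaf form a finite-dimensional algebra. So our endomorphism is annihilated by a nonzero polynomial, and only finitely many eigenvalues occur along $\Sigma$. Hence $\Rs(\phi,M)$ is finite, and (i) follows from Theorem \ref{thm:zeta}.

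For (ii), suppose that all least periods divide $k$. Given $n$, set $d=\gcd(n,k)$ and $M_d=\Fix(\phi^d)\cap V$. Then $M_d$ is the whole fixed point set of $\phi^n$ in $V$. By Theorem \ref{thm:global} and by \eqref{eq:ind} applied to $\phi^d$, we have $L(\phi^n)=\ind(\phi^{d\ell},M_d)$, where $\ell$ is the least common multiple of a subset of the finite set $\Rs(\phi^d,M_d)$. There are finitely many such pairs $(d,\ell)$.
\end{proof}

Part (ii) is Theorem \ref{thm:C}(iii). Theorem \ref{thm:C}(i) follows from \eqref{eq:ind}, since $r(n)$ is periodic when $M$ is a point.

\begin{rem}
Suppose that $\phi$ and $M$ satisfy the assumptions of \cite[Theorem 1.2]{IMT}, so that local contributions are Euler integrals of the local trace functions $\theta$ defined there. If no resonance divides $n$, then Theorem \ref{thm:A} reads
\[
c(F,\Phi^n)_M=\int_M\theta(F^{\otimes n},\Phi^{[n]})_M.
\]
Thus all these iterates are computed by hyperbolic localization with respect to the single map $\phi$.
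\end{rem}

\section{Some applications and examples}\label{sec:ex}

We first prove Theorem \ref{thm:C}(ii) with an explicit constant. Once \eqref{eq:ind} is known, the count goes as on manifolds (cf.\ \cite{BB}).

\begin{thm}
Let $V\subset X$ and $\phi$ be as in Theorem \ref{thm:C}, and assume that $L(\phi^n)$ is unbounded. Let $P(n)$ be the number of periodic orbits in $V$ of period at most $n$. Then
\begin{equation}
\liminf_{n\to\infty}\frac{P(n)}{n}\ge\frac{1}{2^{\dim X}\dim H^*(V;\C)}.
\end{equation}
\end{thm}

\begin{proof}
We may assume that every iterate has finitely many fixed points in $V$. For a sequence $b_n$ we set $\widehat b_n=\sum_{d\mid n}\mu(n/d)b_d$, where $\mu$ is the M\"obius function.

First let $x$ be a fixed point and $b_n=\ind(\phi^n,x)$. We claim that $\widehat b_n=0$ unless $n=r(n)$. Indeed, let $p$ be a prime dividing $n/r(n)$. The terms of $\widehat b_n$ come in pairs $d,\,d/p$ with opposite signs, where $p\nmid n/d$. A resonance which divides $d$ divides $r(n)$, hence it divides $\gcd(d,n/p)=d/p$. So $r(d)=r(d/p)$, and the pair cancels by \eqref{eq:ind}.

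Now let $b_n$ be the contribution to $L(\phi^n)$ of an orbit of least period $k$. Then $\widehat b_n=0$ unless $k\mid n$. The nonzero eigenvalues of $d\phi^k$ are the same at all points of the orbit, and there are at most $\dim X$ of them. Applying the claim to $\phi^k$ at these points, we find that $\widehat b_n\ne0$ for at most $2^{\dim X}$ values of $n$.

Write $L_n=L(\phi^n)=\sum_{i=1}^qm_i\alpha_i^n$, with distinct $\alpha_i\ne0$ and nonzero integers $m_i$. Then $q\le\dim H^*(V;\C)$, and $\rho=\max_i|\alpha_i|>1$. Inverting a Vandermonde matrix, we find $\delta>0$ such that any $q$ consecutive integers include an $n$ with $|L_n|\ge\delta\rho^n$. Since $\widehat L_n=L_n+O(\rho^{n/2})$, the set $\{n\mid\widehat L_n\ne0\}$ has lower density at least $1/q$. Each $n$ in this set requires an orbit of period at most $n$ with $\widehat b_n\ne0$, and each orbit serves at most $2^{\dim X}$ values of $n$.
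\end{proof}

\begin{exm}\label{exm:star}
Let $k\ge3$, let $V=\{z\in\C\mid z^k\ge0\}$ be a union of $k$ rays, and let $\phi(z)=2e^{2\pi i/k}z$. Then $\ind(\phi^n,0)$ is $1-k$ if $k\mid n$, and is $1$ otherwise. No eigenvalue of $\phi$ is a root of unity, and the index in the ambient plane is always $1$. So on singular spaces the eigenvalues with $|\lambda|>1$ must be included in \eqref{eq:res} for Theorem \ref{thm:A} to hold.
\end{exm}

The example of Theorem \ref{thm:D} is built from the semi-standard map
\begin{equation}
f\colon\C^2\longrightarrow\C^2,\qquad f(z,\lambda)=(\lambda ze^{-z},\ \lambda e^{-z}).
\end{equation}
It fixes the line $\{z=0\}$, with normal eigenvalue $\lambda$. Write $f^j(z,\lambda)=(z_j,\lambda_j)$, and fix $n\ge1$. Then
\begin{equation}
f^n(z,\lambda)=(zP,\ \lambda e^{-Q}),\qquad P=\lambda_1\cdots\lambda_n,\quad Q=z_0+\dots+z_{n-1}.
\end{equation}
We have $P(0,\lambda)=\lambda^n$. So for each $n$-th root of unity $\xi$, the set $\{P=1\}$ is a smooth curve $\Gamma_\xi$ near $(0,\xi)$, with coordinate $z$. The next lemma uses the well-known positivity of the linearizing series of $f$ (see \cite{GP} and \cite{CM}).

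\begin{lem}\label{lem:order}
If $\xi$ has order $d$, then $Q|_{\Gamma_\xi}$ has a zero of order exactly $d$ at $z=0$.
\end{lem}

\begin{proof}
Define $u(t)=\sum_{k=1}^{d-1}u_kt^k$ recursively by requiring $(2-\xi^k-\xi^{-k})u_k$ to be the coefficient of $t^k$ in $te^{u(t)}$. Since $2-\xi^k-\xi^{-k}>0$, all $u_k$ are positive. So the coefficient $b$ of $t^d$ in $te^{u(t)}$ is positive too, and
\[
te^{u(t)}=2u(t)-u(\xi t)-u(t/\xi)+bt^d+O(t^{d+1}).
\]
Introduce coordinates $(t,y)$ near $(0,\xi)$ by $z=te^{u(t)}$ and $\lambda=\xi\exp(u(t)-u(t/\xi)+y)$. Then
\[
\lambda_1=\xi\exp\bigl(u(\xi t)-u(t)+y-bt^d+O(t^{d+1})\bigr),\qquad z_1=\lambda_1z.
\]
Hence, modulo the $f$-invariant ideal $I=(t^{d+1},ty)$, the map $f$ is $(t,y)\mapsto(\xi t,\,y-bt^d)$. It follows that $f^n$ is $(t,y)\mapsto(t,\,y-nbt^d)$ modulo $I$. Therefore $z(P-1)\in I$ and $Q\equiv nbt^d$ modulo $I$. The first relation gives $P-1\in(t^d,y)$. Since $P=e^{ny}$ for $t=0$, we get $y=O(t^d)$ on $\Gamma_\xi$. So $Q=nbt^d+O(t^{d+1})$ on $\Gamma_\xi$.
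\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $\lambda\ne0$ the inverse of $f$ is $(z,\lambda)\mapsto(z/\lambda,\ \lambda e^{z/\lambda})$. So near $\{z=0,\ |\lambda|>1\}$ the sequence $z_{-j}$ tends to $0$ geometrically, and
\[
\kappa:=\lim_{j\to\infty}\lambda_{-j}=\lambda\exp\Bigl(\sum_{j\ge1}z_{-j}\Bigr)
\]
is holomorphic. We have $\kappa\circ f=\kappa$ and $\kappa(0,\lambda)=\lambda$. In particular $(z,\kappa)$ are coordinates there.

Take a thin neighborhood of the disc $\{z=0,\ |\lambda|\le2\}$, and keep the part on the inner side of the invariant hypersurface $\{|\kappa|=2\}$. Let $X$ be the union of two copies of this part, glued along the hypersurface. Near the seam we use the analytic coordinates $(z,\arg\kappa,s)$, where $s=\pm\sqrt{2-|\kappa|}$ and the sign tells the copy. As $f$ preserves $\kappa$, it induces a real analytic map $\phi$ near the doubled disc $M\simeq S^2$.

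Identify a neighborhood of $M$ smoothly with $\{|z|\le\delta\}\times M$, in such a way that the projection to $M$ is given by $\lambda$ where $|\lambda|\le3/2$. Fix $n$, and take $\delta$ small. Then $\{P=1\}$ consists of two copies of each disc $\Gamma_\xi$ with $\xi^n=1$. By Lemma \ref{lem:order} we may assume that on these discs $|Q|<1$ and $Q$ vanishes only at $z=0$. Hence $M$ is isolated for $\phi^n$.

Let $R_\e$ act on the factor $M$ by the rotation $\lambda\mapsto e^{i\e}\lambda$. For small $\e\ne0$, the number $\ind(\phi^n,M)$ is the total index of $R_\e\circ\phi^n$ in this neighborhood. The fixed points of this map satisfy $z=0$ or $P=1$. Those with $z=0$ are the two poles $\lambda=0$. The eigenvalues there are $0$ and $e^{i\e}$, so each pole has index $1$. The other fixed points are the solutions of $Q=i\e$ on the discs $\Gamma_\xi$. The map is holomorphic near them, so their indices are their multiplicities. By Lemma \ref{lem:order}, each disc contributes the order of $\xi$. This proves \eqref{eq:D}, and hence
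\[
\zeta_M(t)=(1-t)^{-2}\prod_{d\ge1}(1-t^d)^{-2\varphi(d)}.
\]
This series has integer coefficients and converges for $|t|<1$. If it were rational, the indices would be sums of terms $\pm\alpha^n$ with $|\alpha|\le1$, and so they would be bounded. They are not. By the P\'olya--Carlson theorem, the unit circle is a natural boundary.
\end{proof}

\begin{rem}
Two questions are not settled here. In Theorem \ref{thm:D} the resonances which matter come from roots of unity. We do not know whether Theorem \ref{thm:B} stays true if one only assumes that finitely many roots of unity occur as eigenvalues along $M$. Also, our lower bound for periodic orbits is linear. We prove nothing about the exponential bound asked for in \cite{SS}, which was recently established on the $2$-sphere by Myszkowski \cite{My}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{At} M.~F. Atiyah, \emph{Power operations in $K$-theory}, Quart. J. Math. Oxford \textbf{17} (1966), 165--193.

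\bibitem{BB} I.~K. Babenko and S.~A. Bogatyi, \emph{The behaviour of the index of periodic points under iterations of a mapping}, Math. USSR-Izv. \textbf{38} (1992), 1--26.

\bibitem{CM} C. Chavaudret and S. Marmi, \emph{Analytic linearization of a generalization of the semi-standard map: radius of convergence and Brjuno sum}, arXiv:2106.13472.

\bibitem{CMY} S.-N. Chow, J. Mallet-Paret and J.~A. Yorke, \emph{A periodic orbit index which is a bifurcation invariant}, Lecture Notes in Math. \textbf{1007}, Springer, 1983, 109--131.

\bibitem{Coste} M. Coste, \emph{An introduction to o-minimal geometry}, Dip. Mat. Univ. Pisa, 2000.

\bibitem{Crabb} M.~C. Crabb, \emph{Equivariant fixed-point indices of iterated maps}, J. Fixed Point Theory Appl. \textbf{2} (2007), 171--193.

\bibitem{Dold} A. Dold, \emph{Fixed point indices of iterated maps}, Invent. Math. \textbf{74} (1983), 419--435.

\bibitem{Fuller} F.~B. Fuller, \emph{An index of fixed point type for periodic orbits}, Amer. J. Math. \textbf{89} (1967), 133--148.

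\bibitem{GM} M. Goresky and R. MacPherson, \emph{Local contribution to the Lefschetz fixed point formula}, Invent. Math. \textbf{111} (1993), 1--33.

\bibitem{GP} J.~M. Greene and I.~C. Percival, \emph{Hamiltonian maps in the complex plane}, Physica D \textbf{3} (1981), 530--548.

\bibitem{IMT} Y. Ike, Y. Matsui and K. Takeuchi, \emph{Hyperbolic localization and Lefschetz fixed point formulas for higher-dimensional fixed point sets}, arXiv:1504.04185.

\bibitem{IU} K. Iwasaki and T. Uehara, \emph{Area-preserving surface dynamics and S.~Saito's fixed point formula}, arXiv:0710.0706.

\bibitem{Ka} M. Kashiwara, \emph{Character, character cycle, fixed point theorem and group representations}, Adv. Stud. Pure Math. \textbf{14} (1988), 369--378.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. \textbf{292}, Springer, 1990.

\bibitem{MT} Y. Matsui and K. Takeuchi, \emph{Microlocal study of Lefschetz fixed point formulas for higher-dimensional fixed point sets}, arXiv:0812.4480.

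\bibitem{My} A. Myszkowski, \emph{A proof of Shub's growth rate conjecture on the two-sphere}, arXiv:2612.31629.

\bibitem{Shiota} M. Shiota, \emph{Geometry of subanalytic and semialgebraic sets}, Progr. Math. \textbf{150}, Birkh\"auser, 1997.

\bibitem{SS} M. Shub and D. Sullivan, \emph{A remark on the Lefschetz fixed point formula for differentiable maps}, Topology \textbf{13} (1974), 189--191.

\bibitem{Va} Y. Varshavsky, \emph{Local terms for transversal intersections}, arXiv:2003.06815.

\end{thebibliography}

\end{document}
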